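# Exact Learning Curves for Non-Linear Bayesian Networks Across Scaling Regimes

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive-kernel theories predict that a finite Bayesian network can learn non-linear functions of a few input directions long before a fixed kernel can. For non-linear activations, this prediction relies on uncontrolled closures of high-dimensional saddle-point equations. We remove the closure for networks with one sigmoidal hidden layer. We first bound the error of the saddle point at finite width, for arbitrary data and uniformly from standard to mean-field scaling. We then solve the high-dimensional limit for multi-index targets. The part of the target that remains unlearned converges to a projection onto an explicit convex set. This gives the whole learning curve, a sharp threshold with its constant, and a sum rule for the neurons that specialize. Below the threshold the network has the test error of a kernel method. Above it, at fixed ridge, the network outperforms every rescaled kernel.

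## 1. Introduction

Feature learning (FL) allows a neural network to exploit low-dimensional structure in its target. The infinite-width Gaussian process (NNGP) has no such ability (Neal, 1996). In dimension $D$ it needs about $D^k$ samples to learn a polynomial of degree $k$, even one that depends on a single direction (Ghorbani et al., 2021).

Two kinds of theory describe finite Bayesian networks. Rescaling theories multiply the NNGP kernel by a scalar (Li & Sompolinsky, 2021; Pacelli et al., 2023). Adaptive theories let the kernel change shape (Seroussi et al., 2023). Rubin et al. (2025a) derive both from one effective action, for scalings from standard to mean-field. Their sharpest distinction between the two concerns non-linear networks, where the adaptive theory predicts a change of sample complexity class.

That prediction comes from a variational Gaussian approximation to a saddle point with one order parameter per sample. Neither approximation has an error bound. It is therefore open what such a network actually learns at a given sample size.

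We answer this question when the number of specializing neurons diverges. Our contributions are:

- **A controlled saddle point.** For any data, any bounded activation and any scaling exponent, the tree-level theory gives the mean training outputs with mean-square error $O(P/N)$, where $P$ is the sample size and $N$ the width (Theorem 1).
- **The exact learning curve.** For multi-index targets, the posterior mean converges in $L^2$ to the solution of one convex problem. The scaling exponent enters through a single load parameter and the set of degrees that the kernel learns unaided (Theorem 2).
- **The threshold and its mechanism.** We obtain the critical load, locate the specialized neurons and count them (Theorem 3). For the cubic teacher of Rubin et al. (2025a), the threshold reduces to a one-dimensional minimization.

## 2. Related works

The closest work is Rubin et al. (2025b). They bound the sample complexity from below by a large-deviation rate of the prior, evaluate this rate for a two-layer network, and argue heuristically that order $\sqrt{N/D}$ neurons specialize. The scales in our theorems are those suggested by their argument. We add the limiting predictor, the constants and the proofs.

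Specialized neurons also appear in Rubin et al. (2024) and van Meegen & Sompolinsky (2025). Baglioni et al. (2026) describe a kernel bulk together with finitely many condensed units at $P\propto N\propto D$, using a replica-symmetric calculation, and find first-order transitions. We share the picture of a bulk and a condensate. In our regime the condensate is large, which makes the problem convex and the learning curve continuous. Barbier et al. (2025) and Nguyen & Barbier (2026) treat the different case of a student matched to its teacher.

Infinite-width limits at fixed data are studied by Lauditi et al. (2025), Andreis et al. (2025) and Papagiannouli et al. (2026). Vaintrob & Hänni (2026) characterize mean-field learnability up to polynomial factors, and Shang et al. (2026) study index models under mean-field Langevin dynamics. To our knowledge, none of these works gives an exact high-dimensional learning curve for the present model.

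Theorem 1 adapts the entropy argument for mean-field particle systems (Chen et al., 2022; Nitanda, 2024). We first integrate out the readout, in the spirit of Takakura & Suzuki (2024). The limit in Theorem 2 is a weighted Beurling lasso (de Castro & Gamboa, 2012), or convex neural network (Bach, 2017). Here it arises from Gaussian priors, with no sparsity imposed.

## 3. Network and scaling regimes

The network and its prior are
$$
f(x)=\sum_{i=1}^N w_i\,\phi(v_i\cdot x),\qquad v_i\sim p_0=\mathcal N(0,I_D/D),\qquad w_i\sim\mathcal N(0,g_w/N^\gamma).
$$
The readin variance $g_v$ is absorbed into $\phi$. The likelihood of the labels $y\in\mathbb R^P$ at inputs $x_1,\dots,x_P$ is Gaussian with variance $\kappa_0N^{1-\gamma}$. Standard scaling is $\gamma=1$ and mean-field scaling is $\gamma=2$. We fix $g_w>0$ and $\gamma\in[1,2]$, and set
$$
\beta=N^{\gamma-1}/g_w,\qquad \lambda=\kappa_0/g_w,\qquad \bar\phi=\sup|\phi|<\infty .
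$$
Posterior means are written $\langle\cdot\rangle$, and $\Delta_\mu=y_\mu-f(x_\mu)$ is the training discrepancy.

## 4. Adaptive theory at finite width

### 4.1 Predictor statistics

Let $\boldsymbol\phi(v)=(\phi(v\cdot x_\mu))_{\mu\le P}$ and $S_t(v)=t\cdot\boldsymbol\phi(v)$. For readin weights $V=(v_1,\dots,v_N)$ define
$$
K_V=\frac1N\sum_i\boldsymbol\phi(v_i)\boldsymbol\phi(v_i)^{\mathsf T},\qquad t_V=(K_V+\lambda)^{-1}y,\qquad \Psi_V=\log\det(K_V+\lambda).
$$
Gaussian integration over the readout gives the posterior of $V$ and the mean outputs:
$$
\pi(dV)\propto e^{-\Psi_V/2-\beta\,y\cdot t_V/2}\,p_0^{\otimes N}(dV),\qquad
\langle\Delta\rangle=\lambda\,\mathbb E_\pi t_V,\qquad
\langle f(x)\rangle=\mathbb E_\pi\big[S_{t_V}(v_1)\phi(v_1\cdot x)\big]. \tag{1}
$$

### 4.2 Error of the tree-level approximation

With $\mathbb E_0$ denoting the average over $p_0$, let
$$
G(t)=t\cdot y-\frac\lambda2|t|^2-\frac N\beta\log\mathbb E_0\,e^{\beta S_t^2/2N},\qquad \nu_t\propto e^{\beta S_t^2/2N}p_0 .
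$$
Under the substitution $i\bar{\tilde f}=\beta t$, the function $\beta G$ is the tree-level effective action of Rubin et al. (2025a), before any closure. It is strongly concave. Its maximizer $\hat t$ solves
$$
\hat t=(\hat K+\lambda)^{-1}y,\qquad \hat K=\mathbb E_{\nu_{\hat t}}\,\boldsymbol\phi\boldsymbol\phi^{\mathsf T},
$$
where $\hat K$ is the adaptive kernel. Put $R_t=(t_V-t)^{\mathsf T}(K_V+\lambda)(t_V-t)$.

**Theorem 1.** Let $\rho=\bar\phi^2P/(\lambda N)$ and $\varepsilon_N=\rho|y|^2/(4\lambda)+N\rho^2/(8\beta)$. For all data and every $t\in\mathbb R^P$,
$$
\beta^{-1}\mathrm{KL}(\pi\,\|\,\nu_t^{\otimes N})+\tfrac12\mathbb E_\pi R_t\le G(\hat t)-G(t)+\varepsilon_N . \tag{2}
$$
Moreover,
$$
\frac1P\big|\langle\Delta\rangle-\lambda\hat t\big|^2\le\frac{g_w\bar\phi^2}{4\kappa_0}\,\frac PN\left(\frac{|y|^2}P+\frac{g_w\bar\phi^2}{2N^{\gamma-1}}\right). \tag{3}
$$

The proof is in App. A. The bound does not involve $D$. Even in standard scaling, fluctuation corrections to the mean training outputs thus vanish when $P/N\to0$.

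## 5. Exact learning curve across scaling regimes

### 5.1 Task and limit

We let $D\to\infty$ under the following assumptions.

**(A1) Activation.** The function $\phi$ is odd and $C^2$, with $\phi',\phi''$ integrable and $\phi''$ bounded. Examples are erf and tanh. Its coefficients in the orthonormal Hermite basis are $\hat\phi_k$.

**(A2) Task.** The inputs are independent and uniform on the sphere of radius $\sqrt D$. The target is $y(x)=y_*(U^{\mathsf T}x)$, where $U\in\mathbb R^{D\times q}$ has orthonormal columns. The number $q$ and the function $y_*\in\mathsf H=L^2(\mathbb R^q,\mathcal N(0,I))$ are fixed.

**(A3) Sizes.** The ridge $\lambda$ converges in $(0,\infty]$, and $P/\lambda=D^{p+o(1)}$ for some $p>0$ that is not an odd integer. Let $\mathcal L=\{k\text{ odd}:k<p\}$, and assume $\hat\phi_k\ne0$ for $k\in\mathcal L$. Define
$$
c=\sum_{k\notin\mathcal L}\hat\phi_k^2,\qquad \Lambda=\lambda+c,\qquad n=\frac P\Lambda,\qquad M=\sqrt{\frac{N^\gamma}{g_wD}} .
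$$
We assume that $P/D\to\infty$, that $M\to\infty$, and that the **load** converges:
$$
a_D=\frac{n}{\sqrt{g_wD\,N^{2-\gamma}}}\longrightarrow a\in(0,\infty).
$$

Here $\mathcal L$ lists the degrees that the kernel learns unaided, and $n$ is an effective sample size. Writing $N=D^{\vartheta}$, the assumptions include the following cases.

| Scaling | Ridge $\kappa_0$ | Width | Samples |
|---|---|---|---|
| $\gamma=1$ | fixed | $\vartheta>1$, $\vartheta\ne5,9,\dots$ | $P\propto\sqrt{ND}$ |
| $1<\gamma<2$ | fixed | $(2-\gamma)\vartheta>1$, $\ne5,9,\dots$ | $P\propto\sqrt{DN^{2-\gamma}}$ |
| $\gamma=2$ | $\propto P/\sqrt D$ | $\vartheta>1/2$ | any $P\gg D$ |

### 5.2 The limiting predictor

We describe a neuron by $\omega=(m,s)$, where $m=U^{\mathsf T}v$ and $s=|v-Um|$. Its mean response given the teacher coordinates $z$, and its prior cost, are
$$
\psi_\omega(z)=\mathbb E_{\zeta\sim\mathcal N(0,1)}\,\phi(m\cdot z+s\zeta),\qquad d(\omega)^2=|m|^2+s^2-1-2\log s .
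$$
For $F\in\mathsf H$, let $F_<$ be its part with Hermite degrees in $\mathcal L$, and let $F_>=F-F_<$. We abbreviate $y_>=(y_*)_>$. Define the closed convex set
$$
\mathcal C=\{F\in\mathsf H:\ F_<=0,\ \ |\langle F,\psi_\omega\rangle|\le d(\omega)\text{ for all }\omega\},
$$
and the projection
$$
\boxed{\,r_a=\operatorname{Proj}_{\mathcal C/a}(y_>)\,},\qquad f_a=y_>-r_a . \tag{4}
$$

**Theorem 2.** Under (A1)–(A3), in probability over the training inputs,
$$
\mathbb E_x\big[y(x)-\langle f(x)\rangle-r_a(U^{\mathsf T}x)\big]^2\to0,\qquad
\frac1P\sum_\mu\Big[\langle\Delta_\mu\rangle-\frac\lambda\Lambda\,r_a(U^{\mathsf T}x_\mu)\Big]^2\to0 .
$$
In particular, the test error of the posterior mean converges to $\|r_a\|^2$.

The proof is in Apps. B–D. It also shows that $f_a$ is the limit of any minimizing sequence $\sum_jb_j(\psi_{\omega_j})_>$ for the lasso problem
$$
\inf_{\text{finite }\{b_j,\omega_j\}}\ \frac12\Big\|y_>-\sum_jb_j(\psi_{\omega_j})_>\Big\|^2+\frac1a\sum_j|b_j|\,d(\omega_j). \tag{5}
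$$

The $\ell^1$ penalty has a simple origin. Placing a neuron at $\omega$ costs $Dd(\omega)^2/2$ nats, and giving it readout $w$ costs $\beta Nw^2/2$. If a total weight $b$ is shared among the optimal number of neurons, these costs sum to $|b|\,d(\omega)\sqrt{\beta ND}$.

### 5.3 Comparison with kernel rescaling

By (4), $r_a=y_>$ exactly when
$$
a\le a_c:=\inf_{\omega:\,m\neq 0}\frac{d(\omega)}{|\langle y_>,\psi_\omega\rangle|}. \tag{6}
$$
Since $\psi_{(0,s)}=0$, we have $\|\psi_\omega\|\le\|\phi'\|_\infty|m|\le\|\phi'\|_\infty d(\omega)$. Hence $\mathcal C$ contains a ball of the subspace $\{F_<=0\}$, and $a_c>0$. The projection satisfies
$$
a\langle r_a,f_a\rangle=\sup_{F\in\mathcal C}\langle F,f_a\rangle. \tag{7}
$$
For $a>a_c$ the right side is positive, so $\|r_a\|^2<\|y_>\|^2$. The learning curve is continuous, because $r_a=a^{-1}\operatorname{Proj}_{\mathcal C}(ay_>)$.

At fixed $\kappa_0$, no rescaling of the NNGP kernel $K$ can go below the error $\|y_>\|^2$. This follows from a standard dimension count (cf. Ghorbani et al., 2021). Every rescaled predictor lies in $W=\operatorname{span}\{K(\cdot,x_\mu)\}$, a space of odd functions whose law is rotation invariant. The operator $\mathbb E\operatorname{Proj}_W$ has trace at most $P$, so on harmonics of degree $k$ it is a scalar of size $O(P/D^k)$. Thus $\operatorname{Proj}_Wy_>\to0$, and every element of $W$ has error at least $\|y_>\|^2-o(1)$.

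As $a\to\infty$, $r_a$ tends to the projection of $y_>$ onto $\bigcap_a\mathcal C/a$. For unit $e$ and $0<\theta<1$, the neuron $\omega=(\theta e,\sqrt{1-\theta^2})$ has $\psi_\omega=\sum_k\hat\phi_k\theta^kh_k(e\cdot z)$, with $h_k$ the orthonormal Hermite polynomials. If all odd $\hat\phi_k$ are non-zero, as for erf, the intersection therefore consists of the even functions. Every odd target is then learned completely.

## 6. Directional feature learning

**Specialized neurons.** Suppose $p>1$. A typical prior neuron has $\omega\approx(0,1)$. Let
$$
\Sigma=\{\omega\ne(0,1):\ a|\langle r_a,\psi_\omega\rangle|=d(\omega)\}
$$
be the set on which the constraint in (4) is active.

**Theorem 3.** Assume (A1)–(A3) and $p>1$. Then $\Sigma$ is compact and bounded away from $m=0$. The following hold in probability.

1. For any closed set $\mathcal F$ disjoint from $\Sigma\cup\{(0,1)\}$, the posterior mean number of neurons in $\mathcal F$ is $o(M)$.
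2. For any compact neighbourhood $O$ of $\Sigma$ that excludes $(0,1)$,
$$
\frac1M\Big\langle\sum_{i:\,\omega_i\in O}d(\omega_i)^2\Big\rangle\longrightarrow a\,\langle r_a,f_a\rangle .
$$

The proof is in App. E. By (7), the limit is positive exactly when $a>a_c$. Above threshold, FL is therefore carried by order $M$ neurons, a vanishing fraction of the layer. A gap separates them from the bulk, so the single-neuron posterior is not Gaussian.

**The cubic teacher.** Take $\phi(h)=\operatorname{erf}(\sqrt{g_v}\,h)$, $1<p<3$ and $y_*(z)=z+\epsilon(z^3-3z)$. Gaussian integration by parts gives
$$
|\langle z^3-3z,\psi_\omega\rangle|=\big|m^3\,\mathbb E\phi'''(\sqrt{m^2+s^2}\,\zeta)\big|=\sqrt{2/\pi}\;\theta^{3/2},\qquad \theta=\frac{2g_vm^2}{1+2g_v(m^2+s^2)} .
$$
At fixed $\theta$,
$$
d^2=\frac{\theta}{2g_v(1-\theta)}+\frac{s^2}{1-\theta}-1-\log s^2,
$$
which is smallest at $s^2=1-\theta$. By (6), the cubic component begins to be learned at
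$$
P_c=\frac{\kappa_0/g_w+c}{|\epsilon|}\,\sqrt{g_wDN^{2-\gamma}}\;\sqrt{\frac\pi2\min_{0<\theta<1}\frac1{\theta^3}\Big[\frac{\theta}{2g_v(1-\theta)}-\log(1-\theta)\Big]},
$$
where
$$
c=\frac2\pi\arcsin\frac{2g_v}{1+2g_v}-\frac{4g_v}{\pi(1+2g_v)} .
$$
For $g_v=1$ the minimum lies at $\theta\approx0.74$, and the last square root is about $3.28$. The first specialized neurons then have cosine about $0.94$ with the teacher direction. The overlap of a specialized neuron thus starts at a finite value, although the test error changes continuously.

## 7. Discussion

The change of sample complexity class predicted by Rubin et al. (2025a) holds, with a sharp threshold. Their tree-level action is asymptotically exact in our regime, provided that the single-neuron integral keeps its rare, strongly aligned neurons. For $N\gg D$ in standard scaling, the onset lies at $P\propto\sqrt{ND}$, so additional width delays FL.

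The results have limits. Theorems 2 and 3 require odd bounded activations, spherical inputs and $P\gg D$. At $\gamma=2$, Theorem 2 needs a growing ridge, and at fixed ridge only Theorem 1 applies. We describe the equilibrium posterior and make no claim about the time needed to sample it.

**Outlook.** The regime $P\propto D$ retains the disorder of the training set and needs different tools. The output covariance at threshold and the extension to deeper networks also remain open.

## Appendix A. Finite-width error bound

Completing the square gives, for every $t$,
$$
y\cdot t_V=2t\cdot y-\lambda|t|^2-\frac1N\sum_iS_t(v_i)^2+R_t .
$$
Let $Z$ be the normalizer of $\pi$ in (1). Then
$$
\frac{d\pi}{d\nu_t^{\otimes N}}=Z^{-1}e^{-\beta G(t)-\beta R_t/2-\Psi_V/2}.
$$
Averaging the logarithm over $\pi$ shows that
$$
\mathrm{KL}(\pi\|\nu_t^{\otimes N})+\tfrac\beta2\mathbb E_\pi R_t+\beta G(t)=-\log Z-\tfrac12\mathbb E_\pi\Psi_V \tag{8}
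$$
does not depend on $t$. It is therefore enough to treat $t=\hat t$.

Write $\nu=\nu_{\hat t}^{\otimes N}$, $R=R_{\hat t}$ and $H=\mathrm{KL}(\pi\|\nu)$. The Gibbs variational principle gives
$$
H+\tfrac\beta2\mathbb E_\pi R\le\tfrac\beta2\mathbb E_\nu R+\tfrac12(\mathbb E_\nu\Psi_V-\mathbb E_\pi\Psi_V).
$$

By the determinant lemma, adding one neuron increases $\Psi_V$ by an amount in $[0,\rho]$. The bounded-differences inequality then gives $\log\mathbb E_\nu e^{\mathbb E_\nu\Psi_V-\Psi_V}\le N\rho^2/8$. The Donsker–Varadhan inequality turns this into
$$
\mathbb E_\nu\Psi_V-\mathbb E_\pi\Psi_V\le H+N\rho^2/8 .
$$

Next, $(K_V+\lambda)(t_V-\hat t)=(\hat K-K_V)\hat t$. Under $\nu$, this is an average of $N$ independent centred vectors. Hence
$$
\mathbb E_\nu R\le\frac1{\lambda N}\mathbb E_{\nu_{\hat t}}\big[S_{\hat t}^2\,|\boldsymbol\phi|^2\big]\le\rho\,\hat t^{\mathsf T}\hat K\hat t\le\frac{\rho|y|^2}{4\lambda}.
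$$

Together these give $H+\beta\,\mathbb E_\pi R\le\beta\varepsilon_N$. With (8), this proves (2). Finally, $|\langle\Delta\rangle-\lambda\hat t|^2\le\lambda\mathbb E_\pi R\le\lambda\varepsilon_N$, which is (3). ∎

## Appendix B. Kernel and sampling estimates

From now on, bounds hold with probability tending to one over the inputs. Constants $C$ do not depend on $D$ or on the parameter $\eta$ introduced below. We will use
$$
a_D^2=\frac{\beta n^2}{ND},\qquad \frac Nn=\frac M{a_D},\qquad \varepsilon_N=O(n/M)=o(n).
$$
If $p<1$, then $P/D\to\infty$ forces $\lambda\to\infty$, and so $c/\Lambda\to0$.

We identify $F\in\mathsf H$ with the function $F(U^{\mathsf T}x)$ on the sphere, and write $F(X)\in\mathbb R^P$ for its training values. The density of $U^{\mathsf T}x$ converges to the Gaussian density and is bounded by a constant multiple of it. Approximations in $\mathsf H$ therefore hold on the sphere, uniformly in $D$.

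### B.1 The NNGP kernel

The kernel is
$$
K(x,x')=\mathbb E_0\,\phi(v\cdot x)\phi(v\cdot x')=\sum_k\hat\phi_k^2(x\cdot x'/D)^k .
$$
Let $\xi_k$ be its eigenvalue on the spherical harmonics of degree $k$. Their dimension $B_k\asymp D^k$ increases with $k$. The standard Gegenbauer expansion gives $\xi_k=0$ for even $k$, $\xi_kB_k\to\hat\phi_k^2$, and $\sum_k\xi_kB_k=\sum_k\hat\phi_k^2$.

Call a harmonic *low* if its degree is in $\mathcal L$. Let $Y\in\mathbb R^{P\times B}$ contain the training values of an orthonormal basis of low harmonics, and let $\Pi$ project onto its columns. The training kernel splits as $K=Y\Xi Y^{\mathsf T}+K^{\rm hi}$ with $\Xi$ diagonal. Put $\xi^{\rm hi}=\max_{k\notin\mathcal L}\xi_k$.

**Lemma 1.** We have
$$
\|Y^{\mathsf T}Y/P-I\|\to0,\qquad \|\Xi^{-1}\|=o(n),\qquad n\xi^{\rm hi}\to0,\qquad \|K^{\rm hi}-cI\|=o(\Lambda).
$$

*Proof.* Each row of $Y$ has squared norm $B$, and $P\ge BD^{\delta_0}$ for some $\delta_0>0$. The matrix Chernoff bound gives the first claim. The next two follow from the eigenvalue estimates and $n=D^{p+o(1)}$.

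Let $k_0$ be the least odd integer above $p$. Then $K^{\rm hi}=\sum_{k\ge k_0}\xi_kB_kW_k$, where $W_k$ is the Gegenbauer Gram matrix with unit diagonal. Proposition 3 of Ghorbani et al. (2021) implies that $\mathbb E\|W_k-I\|\to0$ for fixed $k$ whenever $P\le D^{k-\delta_0}$. The degrees $k>2k_0$ are handled uniformly by $\mathbb E\|W_k-I\|_F^2\le P^2/B_k$. So $\mathbb E\|K^{\rm hi}-cI\|\to0$ if $P\le D^{k_0-\delta_0}$, which covers bounded $\lambda$.

If $\lambda\to\infty$, split the sample into at most $1+\Lambda D^{-\delta_0}$ blocks of size at most $\lceil nD^{\delta_0}\rceil$, with $\delta_0$ small. The preceding estimate applies to each block. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Hence $\mathbb E\|K^{\rm hi}\|=o(\Lambda)$. ∎

### B.2 Uniform laws of large numbers

Let $\mathcal B$ be the set of signed mixtures, of total variation at most one, of the functions
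$$
x\mapsto\mathbf 1\{v\cdot x>\tau\}\,(e_0+e\cdot x),\qquad v\in\mathbb R^D,\ \tau\in\mathbb R,\ e_0^2+|e|^2\le1 .
$$
Since $\phi'$ and $\phi''$ are integrable, $\phi$ and $\phi'$ are mixtures of step functions. So $\phi(v\cdot x)$ and $\phi'(v\cdot x)\,e\cdot x$ lie in $C\mathcal B$ for all $v$ and all $|e|\le1$. Integrating along a segment gives
$$
\phi(v\cdot x)-\phi(v'\cdot x)\in C|v-v'|\,\mathcal B. \tag{9}
$$

The matrix with rows $(1,x_\mu)$ has operator norm $O(\sqrt P)$. Thus all $g\in\mathcal B$ satisfy $|g(X)|^2\le CP$. They also satisfy $\|g\|_{L^4}\le C$.

Halfspaces cut out at most $(eP/(D+1))^{D+1}$ subsets of the sample. For each subset, and for standard Gaussian multipliers $\zeta_\mu$, the norm $|\sum_\mu\zeta_\mu(1,x_\mu)|$ has mean at most $\sqrt{P(D+1)}$ and is $O(\sqrt P)$-Lipschitz in $\zeta$. By Gaussian concentration, the Rademacher complexity of $\mathcal B$ is at most $C\sqrt{(D/P)\log(eP/D)}$, which tends to zero.

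**Lemma 2.** Fix $F\in\mathsf H$ and $R,\varepsilon>0$.

(a) We have $|F(X)|^2/P\to\|F\|^2$ and $|\Pi F(X)-F_<(X)|^2=o(P)$. Moreover,
$$
F(X)^{\mathsf T}(K+\lambda)^{-1}F(X)\le n\,(\|F_>\|^2+o(1)).
$$

(b) If $|u-F(X)|^2=o(P)$, then $u\cdot\boldsymbol\phi(v)/P-\langle F,\psi_{\omega(v)}\rangle$ and its gradient in $v$ tend to zero uniformly on $|v|\le R$.

(c) Every $h=h_0+g$ with $h_0$ in the span of the low harmonics, $g\in R\mathcal B$ and $|h(X)-F(X)|^2\le\varepsilon P$ satisfies $\|h-F\|_{L^2}^2\le2\varepsilon$.

*Proof.* (a) The first claim is the law of large numbers. For the second, we may take $F$ to be a polynomial.

A Hermite polynomial of degree $k$ in $U^{\mathsf T}x$ is within $o(1)$ of a harmonic of degree $k$. Indeed, by symmetry its projection onto lower degrees is a polynomial in $U^{\mathsf T}x$, and the finitely many relevant moments converge to their Gaussian values. So $F_<$ is asymptotically low, and $F_>$ is asymptotically orthogonal to the low harmonics.

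For a function $F_2$ that is exactly orthogonal to them, $\mathbb E|Y^{\mathsf T}F_2(X)|^2=PB\|F_2\|^2$. Hence $|\Pi F_2(X)|^2=o(P)$, which proves the second claim.

For the third, write $F(X)=Yb+e$ with $e=(I-\Pi)F(X)$ and $|b|=O(1)$. The quadratic form is at most $b^{\mathsf T}\Xi^{-1}b+e^{\mathsf T}(K^{\rm hi}+\lambda)^{-1}e$. Now apply Lemma 1.

(b) The value and all directional derivatives have the form $u\cdot g(X)/P$ with $g\in C\mathcal B$. By Cauchy–Schwarz, we may take $u=F(X)$ with $F$ bounded and Lipschitz. Symmetrization and contraction replace the sample average by the spherical average, uniformly in $g$.

Write $x=\sqrt D\,x'/|x'|$ with $x'$ standard Gaussian. The factor $\sqrt D/|x'|$ tends to one in every $L^k$, and $F,\phi,\phi'$ are bounded and Lipschitz. The spherical average may therefore be replaced by the Gaussian one, uniformly on $|v|\le R$.

(c) By Lemma 1, $\|h_0\|_{L^2}$ is bounded. Hypercontractivity on the sphere then bounds $\|h_0\|_{L^4}$, so the functions $(h-F)^2$ are uniformly integrable. The class of such $h$ has Rademacher complexity $O(\sqrt{B/P})+o(1)$. By contraction, the truncations $\min\{(h-F)^2,T\}$ obey a uniform law of large numbers. Take $T$ large. ∎

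## Appendix C. Value of the tree-level action

Write $r=r_a$ and $G_\infty=\langle r,y_*\rangle-\|r\|^2/2$.

### C.1 Upper bound

We show that $G(\hat t)\le n(G_\infty+o(1))$. Fix finitely many pairs $(b_j,\omega_j)$ with $b_j\ne0$ and $m_j\ne0$. Put $d_j=d(\omega_j)$ and $\theta_j=a|b_j|/d_j$.

The law $\mu_j=\mathcal N(Um_j,s_j^2I/D)$ satisfies two exact identities:
$$
\mathrm{KL}(\mu_j\|p_0)=Dd_j^2/2,\qquad \mathbb E_{\mu_j}\boldsymbol\phi=\psi_{\omega_j}(X).
$$
Let $\mu=(1-\sum_j\theta_j/n)\,p_0+\sum_j(\theta_j/n)\,\mu_j$. The Gibbs variational principle, convexity of KL and Jensen's inequality give, for all $t$,
$$
\begin{aligned}
\frac N\beta\log\mathbb E_0e^{\beta S_t^2/2N}
&\ge\frac12\mathbb E_\mu S_t^2-\frac N\beta\mathrm{KL}(\mu\|p_0)\\
&\ge\frac{1-o(1)}2\,t^{\mathsf T}Kt+\sum_j\Big[\frac{\theta_j}{2n}\big(t\cdot\psi_{\omega_j}(X)\big)^2-\frac{n\theta_jd_j^2}{2a_D^2}\Big].
\end{aligned}
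$$
Use $\theta_jx^2/(2n)\ge b_jx-nb_j^2/(2\theta_j)$, maximize the resulting quadratic bound on $G$ over $t$, and apply Lemma 2(a). This yields
$$
\frac{G(\hat t)}n\le\frac12\Big\|y_>-\sum_jb_j(\psi_{\omega_j})_>\Big\|^2+\frac1a\sum_j|b_j|d_j+o(1).
$$

It remains to bound the infimum (5). Take any $\tau>a\langle r,f_a\rangle$. Then $f_a$ lies in the closure of
$$
\Big\{\sum_jb_j(\psi_{\omega_j})_>:\ \sum_j|b_j|d_j\le\tau\Big\}.
$$
Otherwise Hahn–Banach would give some $F\in\mathcal C$ with $\langle F,f_a\rangle>\tau$, contradicting (7). So (5) is at most $\|r\|^2/2+\langle r,f_a\rangle=G_\infty$, as required.

Conversely, $r\in\mathcal C/a$ implies that the objective in (5) is at least $G_\infty+\frac12\|f_a-\sum_jb_j(\psi_{\omega_j})_>\|^2$. This proves the statement about minimizing sequences.

### C.2 Lower bound

Fix a small $\eta>0$ and set
$$
u=(1-\eta)(I-\Pi)\,r(X),\qquad t=u/\Lambda,\qquad \sigma(v)=S_t(v)/n=u\cdot\boldsymbol\phi(v)/P .
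$$
The function $\sigma$ is bounded. By Lemma 2, it converges in $C^1$ on bounded sets to $\hat\sigma=(1-\eta)\langle r,\psi_\omega\rangle$. In these variables,
$$
\frac{G(t)}n=\frac{u\cdot y}P-\frac\lambda\Lambda\frac{|u|^2}{2P}-\frac n{a_D^2D}\log\mathbb E_0e^{a_D^2D\sigma^2/2}. \tag{10}
$$
Since $Y^{\mathsf T}u=0$, Lemma 1 gives
$$
n\,\mathbb E_0\sigma^2=\frac{u^{\mathsf T}K^{\rm hi}u}{\Lambda P}=\frac c\Lambda\frac{|u|^2}P+o(1). \tag{11}
$$
We split the integral in (10) using the set $T_\delta=\{v:|m|\le\delta,\ |s-1|\le\delta\}$. Here $\delta$ is a small constant multiple of $\eta$.

**Outside $T_\delta$.** Under $p_0$, $m\sim\mathcal N(0,I_q/D)$ and $Ds^2\sim\chi^2_{D-q}$ are independent. So $\omega$ satisfies a large deviation principle with speed $D$ and good rate function $d^2/2$. Varadhan's upper bound gives, for every closed set $\mathcal F$,
$$
\mathbb E_0\big[e^{a_D^2D\sigma^2/2};\ \omega\in\mathcal F\big]\le\exp\Big(-\frac D2\inf_{\mathcal F}\big(d^2-a^2\hat\sigma^2\big)+o(D)\Big). \tag{12}
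$$
Large $|v|$ are negligible here because $\sigma$ is bounded. Since $r\in\mathcal C/a$, we have $a|\hat\sigma|\le(1-\eta)d$. The contribution of $T_\delta^c$ is therefore exponentially small in $D$.

**Inside $T_\delta$.** Let $\ell=\mathbb E[z\,r(z)]$ and $j(s)=\mathbb E\phi'(s\zeta)$, so that $j(1)=\hat\phi_1$. Because $\phi'$ is even and Lipschitz,
$$
\nabla\hat\sigma=(1-\eta)\,j(s)\,U\ell+O(|m|).
$$
Thus $\sigma-(1-\eta)j(s)\,\ell\cdot m$ has gradient $O(\delta)$ on the convex set $\{|m|\le\delta,\ |v|\le2\}$, which contains $T_\delta$. It follows that $\sigma$ is Lipschitz on $T_\delta$ with constant
$$
L=(1-\eta)|\hat\phi_1||\ell|+C\delta .
$$
At $\omega=(m,1)$ we have $\langle r,\psi_\omega\rangle=\hat\phi_1\,\ell\cdot m+O(|m|^2)$ and $d=|m|$. Letting $m\to0$ in the constraint gives $a|\hat\phi_1||\ell|\le1$. By the choice of $\delta$, we get $a_DL\le1-\eta/2$. Furthermore,
$$
p>1\ \Rightarrow\ \ell=0\text{ and }L\le C\eta,\qquad\qquad p<1\ \Rightarrow\ c/\Lambda\to0 . \tag{13}
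$$

Extend $\sigma$ from $T_\delta$ to an $L$-Lipschitz function $\tilde\sigma$ on $\mathbb R^D$, clipped at $\sup_{T_\delta}|\sigma|$. Then $\mathbb E_0(\sigma-\tilde\sigma)^2$ is exponentially small.

Talagrand's (1996) inequality states that $W_2^2(\mu,p_0)\le(2/D)\,\mathrm{KL}(\mu\|p_0)$ for every law $\mu$. Consequently,
$$
(\mathbb E_\mu\tilde\sigma^2)^{1/2}\le(\mathbb E_0\tilde\sigma^2)^{1/2}+L\sqrt{2\,\mathrm{KL}(\mu\|p_0)/D}.
$$
Inserting this in the Gibbs variational principle and maximizing over the value of KL gives the bound of Aida et al. (1994):
$$
\log\mathbb E_0e^{a_D^2D\tilde\sigma^2/2}\le\frac{a_D^2D\;\mathbb E_0\tilde\sigma^2}{2(1-a_D^2L^2)} .
$$

By (11) and (13), the last term subtracted in (10) is at most $(c/\Lambda)|u|^2/(2P)+C\eta$. Hence $G(t)\ge n(G_\infty-C\eta)$. Combining this with App. C.1 and (2), we obtain
$$
\beta^{-1}\mathrm{KL}(\pi\|\nu_t^{\otimes N})+\mathbb E_\pi R_t\le C\eta n . \tag{14}
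$$

## Appendix D. Train and test predictors

**Training points.** By (14),
$$
\big|\langle\Delta\rangle-(\lambda/\Lambda)u\big|^2\le\lambda\,\mathbb E_\pi R_t\le C\eta P. \tag{15}
$$
Since $|u-r(X)|^2\le C\eta^2P$ and $\eta$ is arbitrary, the training statement of Theorem 2 follows.

**Coupling to the prior.** Let $\pi_1$ be the posterior law of one neuron. Apply (2) at the zero vector, for which $\nu_0=p_0$ and $G(0)=0$. Superadditivity of relative entropy then gives
$$
\mathrm{KL}(\pi_1\|p_0)\le C\beta n/N\le CD/n .
$$
By Talagrand's inequality, there is a coupling of $v\sim\pi_1$ and $v'\sim p_0$ with
$$
\mathbb E|v-v'|^2\le C/n . \tag{16}
$$
The event $v'\notin T_{\delta/2}$ is exponentially rare. Markov's inequality therefore gives $\pi_1(T_\delta^c)\le C/(\delta^2n)$.

**Decomposition of the predictor.** Put $A(v)=\mathbb E_\pi[S_{t_V}(v_1)\mid v_1=v]$, so that $\langle f(x)\rangle=\mathbb E[A(v)\phi(v\cdot x)]$. By exchangeability and (14),
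$$
\mathbb E\big(A(v)-n\sigma(v)\big)^2\le\mathbb E_\pi(t_V-t)^{\mathsf T}K_V(t_V-t)\le C\eta n .
$$
Define $\tilde A=A-n(\sigma-\tilde\sigma)$ and $\chi=\tilde A(v)-n\sigma(v')$. Then
$$
\chi=(A-n\sigma)(v)+n\big(\tilde\sigma(v)-\tilde\sigma(v')\big)+n(\tilde\sigma-\sigma)(v').
$$
Using (16) and (11), we get
$$
\mathbb E\chi^2\le Cn(\eta+L^2),\qquad \mathbb E\tilde A(v)^2\le Cn .
$$
We now have the exact decomposition $\langle f\rangle=g+h+k$, where
$$
\begin{aligned}
g(x)&=\mathbb E\big[n(\sigma-\tilde\sigma)(v)\,\phi(v\cdot x)+\tilde A(v)\big(\phi(v\cdot x)-\phi(v'\cdot x)\big)\big],\\
h(x)&=\mathbb E[\chi\,\phi(v'\cdot x)],\\
k(x)&=\mathbb E[n\sigma(v')\,\phi(v'\cdot x)]=\sum_\mu t_\mu K(x_\mu,x).
\end{aligned}
$$

*The term $g$.* The function $\sigma-\tilde\sigma$ is bounded and vanishes on $T_\delta$. Together with (9), this gives $g\in R\mathcal B$ with
$$
R\le Cn\,\pi_1(T_\delta^c)+C\,\mathbb E\big[|\tilde A(v)|\,|v-v'|\big]\le C/\delta^2 .
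$$

*The term $h$.* Split $h=h^{\rm lo}+h^{\rm hi}$ into its low harmonics and the rest. Since $v'\sim p_0$, Cauchy–Schwarz and Lemma 1 give
$$
\|h^{\rm hi}\|_{L^2}^2\le\xi^{\rm hi}\,\mathbb E\chi^2\to0,
$$
$$
|h^{\rm hi}(X)|^2\le\|K^{\rm hi}\|\,\mathbb E\chi^2\le CP\big(c/\Lambda+o(1)\big)(\eta+L^2)\le C\eta P .
$$
The last step uses (13).

*The term $k$.* It has no low part, because $Y^{\mathsf T}t=0$. The same argument gives $\|k\|_{L^2}^2\le\xi^{\rm hi}n^2\mathbb E_0\sigma^2\to0$. On the training set, $k(X)=K^{\rm hi}t=(c/\Lambda)u+o(\sqrt P)$.

**Test points.** Insert these estimates and (15) into the identity $\langle f\rangle(X)=y-\langle\Delta\rangle$. Since $\lambda/\Lambda+c/\Lambda=1$, we find
$$
\big|(g+h^{\rm lo})(X)-(y_*-r)(X)\big|^2\le C\eta P .
$$
Lemma 2(c) gives $\|g+h^{\rm lo}-(y_*-r)\|_{L^2}^2\le C\eta$. The remaining terms $h^{\rm hi}$ and $k$ vanish in $L^2$. As $\eta$ is arbitrary, Theorem 2 follows. ∎

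## Appendix E. Specialized neurons

For $p>1$ we have $\ell=0$, so $|\langle r,\psi_\omega\rangle|\le C|m|^2$. On $\Sigma$, we have $m\neq0$ and $|m|\le d\le C|m|^2$, which bounds $|m|$ from below. The cost $d$ is also bounded on $\Sigma$, because $\phi$ is bounded. Hence $\Sigma$ is compact.

**Part 1.** The function $d^2-a^2\langle r,\psi_\omega\rangle^2$ is continuous and non-negative, and it has compact sublevel sets. It vanishes only on $\Sigma\cup\{(0,1)\}$.

The normalizer of $\nu_t$ is at least one. So (12) gives $\nu_t(\mathcal F)\le e^{-2I_{\mathcal F}D}$, with $I_{\mathcal F}>0$ independent of $\eta$. By (14) and superadditivity, $\mathrm{KL}(\pi_1\|\nu_t)\le C\eta D/n$. Apply the Donsker–Varadhan inequality to the function $I_{\mathcal F}D\,\mathbf 1_{\mathcal F}$:
$$
I_{\mathcal F}D\;\pi_1(\mathcal F)\le C\eta D/n+e^{-I_{\mathcal F}D}.
$$
The left side does not depend on $\eta$, so $n\pi_1(\mathcal F)\to0$. Since $N/n=M/a_D$, this means $N\pi_1(\mathcal F)=o(M)$.

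**Part 2.** We have $t^{\mathsf T}(K_V+\lambda)t-t\cdot y=t^{\mathsf T}(K_V+\lambda)(t-t_V)$, and also
$$
t^{\mathsf T}(K_V+\lambda)t\le2R_t+2|y|^2/\lambda .
$$
Cauchy–Schwarz and (14) then give
$$
n\,\mathbb E_{\pi_1}\sigma^2=\frac{t\cdot y-\lambda|t|^2}n+O(\sqrt\eta)=\langle r,y_*\rangle-\frac\lambda\Lambda\|r\|^2+O(\sqrt\eta).
$$
By (11), (16) and $L\le C\eta$,
$$
n\,\mathbb E_{\pi_1}\tilde\sigma^2=\frac c\Lambda\|r\|^2+O(\eta).
$$
Subtracting, and recalling that $\sigma=\tilde\sigma$ on $T_\delta$, we obtain
$$
n\,\mathbb E_{\pi_1}\big[\sigma^2-\tilde\sigma^2;\ T_\delta^c\big]=\langle r,f_a\rangle+O(\sqrt\eta).
$$

Take $\eta$ so small that no neuron of $T_\delta$ has $\omega\in O$. By (16), $n\pi_1(O)\le C$, with $C$ depending on $O$ only. By Part 1, the measure $n\pi_1$ on $T_\delta^c$ is carried, up to mass $o(1)$, by any fixed neighbourhood of $\Sigma$.

On a sufficiently small such neighbourhood, $\sigma^2=d^2/a^2+O(\eta)$. Moreover $|\tilde\sigma|\le C\eta$ everywhere, by the clipping. Letting $\eta\to0$ gives
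$$
n\,\mathbb E_{\pi_1}[d^2;O]\to a^2\langle r,f_a\rangle .
$$
Multiplying by $N/(nM)=1/a_D$ completes the proof of Theorem 3. ∎
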